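\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\HFp}{HF^+}
\newcommand{\HFr}{HF_{\rm red}}

\begin{document}

\title[Genus bounds for Seifert fibered homology sphere surgeries]
{Genus bounds for knots with a Seifert fibered homology sphere surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Seifert fibered homology 3-sphere obtained by Dehn
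surgery on a knot of genus $g$ in $S^3$ has fewer than $8\sqrt g+20$
singular fibers. The proof compares a constraint on gradings, derived
from the surgery formula for Heegaard Floer homology, with an estimate
for sums of fractional parts. For a generic family of Seifert fibered
homology spheres, the same method shows that the genus must be
exponentially large in the number of singular fibers.
\end{abstract}

\subjclass[2020]{Primary: 57K18, Secondary: 57K10, 57K30.}

\maketitle

\section{Introduction}

The Seifert fibered homology spheres known to arise by Dehn surgery on
a knot in $S^3$ have at most four singular fibers. Torus knots give
examples with three, and connected sums of two torus knots give
examples with four \cite{KT}. It is an open problem to decide how many
singular fibers are possible. The goal of this paper is to bound this
number in terms of the Seifert genus of the knot alone, with no
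hypothesis on the knot, on the multiplicities of the fibers, or on the
orientation.

Given $n\ge3$ pairwise relatively prime integers $a_1,\ldots,a_n\ge2$,
denote by $\Si(a_1,\ldots,a_n)$ the Seifert fibered homology sphere
with these multiplicities, oriented as the link of a singularity. Our
main result is the following.

\begin{theorem}\label{main}
If $\Si(a_1,\ldots,a_n)$, with either orientation, is obtained by Dehn
surgery on a knot of genus $g$ in $S^3$, then
$$n<8\sqrt g+20.$$
\end{theorem}

For typical multiplicities the method gives much more.

\begin{theorem}\label{generic}
Let $p_1,\ldots,p_{n-1}$ be distinct primes with product $P$, and
choose $q$ uniformly among the integers in $[2,P+1]$ which are prime
to $P$. With probability tending to $1$ as $n\to\infty$, uniformly in
the $p_i$, every knot in $S^3$ with a Dehn surgery to
$\pm\Si(p_1,\ldots,p_{n-1},q)$ has genus at least $2^{n/3}$.
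\end{theorem}

These theorems do not give a bound on $n$ which is independent of the
knot, and that question remains open.

The closest earlier work is due to Zajaczkowski \cite{Z}, who proved
that $n\le4$ when $g=1$ and found some obstructions in higher genus.
For $g=1$ that bound is better than ours. The strategy of comparing
the graded root of a Seifert fibered space with the mapping cone
formula was used there and by Hom, Karakurt and Lidman \cite{HKL}.
Gainullin \cite{G} showed that a power of $U$, bounded linearly in
$g$, annihilates the reduced Floer homology of any surgery. Since the
function $\Delta$ of Section 2 takes the value $j+1$ at
$ja_1\cdots a_n$, a bound on $n$ which is linear in $g$ can be
extracted from his theorem, although we have not seen one stated.

To get beyond a linear bound we keep track of gradings. The Maslov
gradings of a knot are not bounded in terms of its genus, so we need a
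constraint involving only differences of gradings. The constraint is
that a reduced class which is not killed by $U$ has two companions,
placed symmetrically above and below it, at distance less than $2g$.
We apply this to one particular class of $\Si(a_1,\ldots,a_n)$. Either
its companions must be at a distance of order at least $n^2$, or else
there is $U$-torsion whose order is that large.

In Section 2, we recall the Floer homology of $\Si(a_1,\ldots,a_n)$
and locate the classes we need. In Section 3 we derive the constraint
from the surgery formula. In Section 4 we combine the two and prove
Theorems \ref{main} and \ref{generic}. An arithmetic estimate stated
in Section 2 is proved in Section 5.

\section{Seifert fibered homology spheres}

All homology is taken with coefficients in $\FF=\ZZ/2$. For a homology
sphere $Y$, the image of a high power of $U$ in $\HFp(Y)$ is
isomorphic to $\FF[U,U^{-1}]/U\FF[U]$ and is called the {\sl tower}.
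Its lowest degree $d(Y)$ is an even integer, and the quotient of
$\HFp(Y)$ by the tower is $\HFr(Y)$. We write $\{z\}$ for the
fractional part of $z\in\RR$ and $\|z\|$ for the distance from $z$ to
$\ZZ$.

Fix $\Si=\Si(a_1,\ldots,a_n)$ and set $a=a_1\cdots a_n$. Let $b_i$ be
the inverse of $a/a_i$ modulo $a_i$, with $0<b_i<a_i$, and let
$\om_i=b_i/a_i$. Then $\sum_i\om_i\equiv 1/a \pmod 1$. For $x\in\ZZ$
define
\begin{equation}\label{Delta}
\nu(x)=\sum_{i=1}^n\{x\om_i\}
\quad\text{and}\quad
\Delta(x)=1+\frac xa-\nu(x).
\end{equation}
Thus $\nu$ has period $a$ and $\Delta$ takes integer values. Define
$\tau\colon\ZZ\to\ZZ$ by $\tau(0)=0$ and
$\tau(x+1)-\tau(x)=\Delta(x)$, and extend $\tau$ to $\RR$ linearly
between consecutive integers. We also set
$$\eta=\sum_{i=1}^n\frac1{a_i},\qquad
\la=\sum_{i=1}^n\|\om_i\|,\qquad
m=\frac{a(n-2-\eta)+1}{2}.$$
Note that $2m\in\ZZ$ and that $\eta\le\la\le n/2$.

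The first lemma collects standard properties of $\tau$ (compare
\cite{CK}).

\begin{lemma}\label{basic}
For every integer $x$, the following hold:
\begin{enumerate}
\item[(i)] If $x<0$, then $\Delta(x)\le0$.
\item[(ii)] $\tau(2m-x)=\tau(x)$.
\item[(iii)] $\tau(x+a)-\tau(x)=x+a/2-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x<0$, then $\Delta(x)$ is an integer less than $1$, which gives
(i).

Since $2m-1\equiv-a/a_i\pmod{a_i}$, we have
$(2m-1)\om_i\equiv-1/a_i\pmod 1$, and hence
$$\{(2m-1-x)\om_i\}=1-\frac1{a_i}-\{x\om_i\}.$$
Summing over $i$ gives $\Delta(2m-1-x)=-\Delta(x)$. So
$\tau(2m-x)-\tau(x)$ is constant. It changes sign when $x$ is replaced
by $2m-x$, and (ii) follows.

Over $a$ consecutive integers $y$, the mean value of $\{y\om_i\}$ is
$(1-1/a_i)/2$. Therefore
$$\sum_{y=x}^{x+a-1}\Delta(y)=a+x+\frac{a-1}2-\frac{a(n-\eta)}2
=x+\frac a2-m,$$
which is (iii).
\end{proof}

For $k\in\ZZ$, let $S_k=\{x\in\RR\mid\tau(x)\le k\}$, and let $\cH_k$
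be the quotient of $H^0(S_k;\FF)$ by the constant functions. The next
result is due to Ozsv\'ath and Szab\'o \cite{OS1} and N\'emethi
\cite[Section 11]{N}; see also \cite{CK}.

\begin{theorem}\label{root}
There is an isomorphism of $\FF[U]$-modules
$$\HFp(-\Si)\cong\bigoplus_{k\in\ZZ}H^0(S_k;\FF),$$
where $U$ acts by restriction from $S_k$ to $S_{k-1}$ and the $k$-th
summand has degree $d(-\Si)+2(k-\min\tau)$. In particular,
$\HFr(-\Si)\cong\bigoplus_k\cH_k$.
\end{theorem}

\begin{remark}
In \cite{N,CK} one finds
$\Delta(x)=1-e_0x-\sum_i\lceil xb_i'/a_i\rceil$, where $b_i'=a_i-b_i$
and $e_0+\sum_ib_i'/a_i=-1/a$. This agrees with (\ref{Delta}). The
vertices of the graded root at height $k$ are the components of
$S_k\cap[0,\infty)$. By Lemma \ref{basic}(i), these correspond
bijectively to the components of $S_k$.
\end{remark}

\begin{definition}
A {\sl rise through} $k$ is an integer $x\le m$ such that
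$\tau(x)\le k<\tau(x+1)$.
\end{definition}

\begin{lemma}\label{rises}
The dimension of $\cH_k$ is at most twice the number of rises through
$k$.
\end{lemma}

\begin{proof}
Every component of $S_k$ contains an integer. If the component lies in
$(-\infty,m)$, then the largest integer in it is a rise through $k$.
By Lemma \ref{basic}(ii), there are equally many components in
$(m,\infty)$, and at most one further component contains $m$.
\end{proof}

We now study $\tau$ in two ways, according to the size of $\la$. When
$\la$ is small, $\tau$ has a long ascent followed by a return to a
lower value.

\begin{proposition}\label{ascent}
For every integer $w\ge1$, there is an integer $x$ with
$$\tau(x+a)\le\tau(x)-\frac a2
\quad\text{and}\quad
\tau(x+w)-\tau(x)>\frac{w(n-4-\la w)}2.$$
\end{proposition}

\begin{proof}
By the Chinese remainder theorem, there is an integer $x$ with
$m-2a<x\le m-a$ such that
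$$x\equiv\begin{cases}
0\pmod{a_i}&\text{if $\om_i\le 1/2$,}\\
1-w\pmod{a_i}&\text{if $\om_i>1/2$.}
\end{cases}$$
The first inequality follows from Lemma \ref{basic}(iii).

Let $0\le y<w$. The number $\{(x+y)\om_i\}$ is at most $y\|\om_i\|$ in
the first case and at most $(w-1-y)\|\om_i\|$ in the second. Also
$$1+\frac{x+y}a>\frac ma-1>\frac{n-4-\eta}2.$$
Summing (\ref{Delta}) over these $y$, we obtain
$$\tau(x+w)-\tau(x)>\frac{w(n-4-\eta)}2-\frac{\la w(w-1)}2,$$
and the second inequality follows because $\eta\le\la$.
\end{proof}

When $\la$ is large, we use the step at $x=a$ instead. Set
$k_0=\tau(a)$. Since $\nu(a)=0$, we have $\Delta(a)=2$, so
$\tau(a+1)=k_0+2$. The next result says that this step is isolated.

\begin{proposition}\label{step}
Suppose $n\ge14$ and $\la\ge8$. Then $\tau(2a)\le k_0-a/2$, and for
integers $x$ we have
\begin{enumerate}
\item[(i)] $\tau(x)\ge k_0+3$ if $x<a$,
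\item[(ii)] $\tau(x)\le k_0-1$ if $a+2\le x\le m+1$,
\item[(iii)] $\tau(x)\le k_0+2-a/2$ if $2a\le x\le m+1$.
\end{enumerate}
Consequently $\cH_{k_0}$ and $\cH_{k_0+1}$ have dimension at most $2$,
and $\cH_{k_0-1}=\cH_{k_0+2}=0$.
\end{proposition}

\begin{proof}
Since $\eta\le n/2$, we have $m>a(n-4)/4\ge 2a+1$. Lemma
\ref{basic}(iii) then gives $\tau(2a)\le k_0-a/2$.

For any real $z$ and $\om$, we have
$\{z\}+\{z+\om\}\ge\|z\|+\|z+\om\|\ge\|\om\|$. Hence
$\nu(y)+\nu(y+1)\ge\la$. For integers $y\le2a-1$, it follows that
$\Delta(y)+\Delta(y+1)<6-\la\le-2$, and so
\begin{equation}\label{two}
\tau(y+2)\le\tau(y)-3.
\end{equation}
Compare $\tau(x)$ with $\tau(a)$ or with $\tau(a+1)$, according to the
parity of $x-a$. Then (\ref{two}) gives (i), and it gives (ii) for
$x\le2a$. In particular, $\tau\le k_0+2$ on $[a,2a]$.

If $2a\le x\le m$, then $\tau(x)\le\tau(x-a)-a/2$ by Lemma
\ref{basic}(iii). Repeating this until the argument lies in $[a,2a)$
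proves (iii) for $x\le m$. If $m<x\le m+1$, we apply this to $2m-x$
and use Lemma \ref{basic}(ii). As $a\ge6$, the rest of (ii) follows
from (iii).

Finally, let $x$ be a rise through $k$, where $k_0-1\le k\le k_0+2$.
Then (i) excludes $x<a$ and (ii) excludes $x>a$. So $x=a$ and $k$ is
$k_0$ or $k_0+1$. The last assertion now follows from Lemma
\ref{rises}.
\end{proof}

It can happen that $\Delta$ is positive at an integer very close to
$a$. The main arithmetic point is that this cannot happen on both
sides of $a$.

\begin{proposition}\label{gap}
Suppose $t$ and $u$ are positive integers with $t<a$,
$\Delta(a+t)\ge1$ and $\Delta(a-u)\ge1$. Then
$$t+u\ge\frac{2n}3
\quad\text{and}\quad
\tau(a-u)-\tau(a+t+1)>\frac{(t+u)(n-24)}4-3.$$
\end{proposition}

The proof is given in Section 5.

\section{Gradings in the Dehn surgery formula}

Let $K$ be a knot of genus $g\ge1$ in $S^3$, and let $Y$ be the result
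of $+1$ surgery on $K$. We first recall the notation of \cite{OS3}.
Let $C=CFK^\infty(K)$, and consider the quotient complexes
$$A_s=C\{i\ge0\text{ or }j\ge s\}
\quad\text{and}\quad B=C\{i\ge0\}$$
with their Maslov gradings. The module $H_*(B)=\HFp(S^3)$ is a tower
with lowest degree $0$. There are $U$-equivariant chain maps
$v_s,h_s\colon A_s\to B$, of degrees $0$ and $-2s$ respectively. Both
induce isomorphisms on homology in all sufficiently high degrees.
Moreover, $v_s$ is a quasi-isomorphism for $s\ge g$, and $h_s$ is a
quasi-isomorphism for $s\le-g$.

The following is the truncated form of Theorem 1.1 of \cite{OS3}, in
which each $B_s$ is a copy of $B$.

\begin{theorem}\label{cone}
As a relatively graded $\FF[U]$-module, $\HFp(Y)$ is the homology of
the mapping cone of
$$D\colon\bigoplus_{s=1-g}^{g-1}A_s\longrightarrow
\bigoplus_{s=2-g}^{g-1}B_s.$$
The components of $D$ are the maps $v_s\colon A_s\to B_s$ and
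$h_s\colon A_s\to B_{s+1}$ whose targets occur in the sum, and the
summands are graded so that $D$ has degree $-1$.
\end{theorem}

We grade the cone by adding $s(s-1)$ to the Maslov grading of $A_s$
and $s(s-1)-1$ to that of $B_s$. Then $D$ has degree $-1$, as
required. Only differences of degrees will matter.

Let $\cT_s\subset H_*(A_s)$ be the image of a high power of $U$. It is
a tower supported in even degrees, and both $v_s$ and $h_s$ map it
onto $H_*(B)$. Set
$$R_s=H_*(A_s)/\cT_s\quad\text{and}\quad R=\bigoplus_sR_s,$$
graded with the shifts $s(s-1)$. Note that $R_s=0$ for $|s|\ge g$.

There are natural maps between neighboring complexes. Let
$\pi\colon A_s\to A_{s+1}$ be the projection. Multiplication by $U$
identifies $A_s$ with $C\{i\ge-1\text{ or }j\ge s-1\}$, and following
this by the projection gives a map $\rho\colon A_s\to A_{s-1}$. These
are $U$-equivariant chain maps of Maslov degrees $0$ and $-2$, and
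$\rho\pi=\pi\rho=U$. Hence they map towers onto towers and induce maps
on $R$. Taking the shifts into account, we find that
\begin{equation}\label{degrees}
\pi\colon R_s\to R_{s+1}\text{ has degree }2s,
\qquad
\rho\colon R_s\to R_{s-1}\text{ has degree }-2s.
\end{equation}

\begin{proposition}\label{companions}
The module $R$ has the following properties:
\begin{enumerate}
\item[(i)] $U^gR=0$.
\item[(ii)] Suppose $U$ is nonzero on the part of $R$ in degree $e$.
Then either this part has dimension at least $3$, or there is an
integer $s$ with $1\le s\le g-2$ such that $R$ is nonzero in both of
the degrees $e+2s$ and $e-2s$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $R_s$, the map $U^g=\rho^g\pi^g=\pi^g\rho^g$ factors through both
$R_{s+g}$ and $R_{s-g}$, and one of these is zero. This proves (i).

In (ii), there are an integer $s$ and an element $\xi\in R_s$ of
degree $e$ with $U\xi\ne0$. Then $\pi\xi\in R_{s+1}$ and
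$\rho\xi\in R_{s-1}$ are both nonzero, so $|s|\le g-2$. By
(\ref{degrees}), their degrees are $e+2s$ and $e-2s$. If $s\ne0$, the
second alternative holds with $|s|$. If $s=0$, then $\rho\xi$, $\xi$
and $\pi\xi$ all have degree $e$ and lie in different summands.
\end{proof}

\begin{remark}
Part (i) is the argument behind Gainullin's bound \cite{G}. Alfieri
and Binns \cite{AB} have shown that, for a surgery on a knot in $S^3$,
a long cyclic summand of $\HFr$ forces the presence of shorter ones.
Part (ii) is in the same spirit, but it locates the extra classes. The
next proposition is a form of the well-known description of the cone
in \cite{NW,G}, and we include a proof because we need the range of
degrees.
\end{remark}

\begin{proposition}\label{quotient}
There is a surjection of graded $\FF[U]$-modules $\HFr(Y)\to R$ whose
kernel is supported in degrees $d(Y)+2j$ with $j\in\ZZ$ and $j<g^2$.
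\end{proposition}

\begin{proof}
Let $\cT=\bigoplus_{|s|<g}\cT_s$. Each $v_s$ maps $\cT_s$ onto
$H_*(B_s)$. Solving for the components in increasing order of $s$, we
see that $D_*$ is already surjective on $\cT$. Hence
$\HFp(Y)\cong\ker D_*$, and there is an exact sequence
$$0\longrightarrow Z\longrightarrow\HFp(Y)\longrightarrow R
\longrightarrow0,\qquad Z=\cT\cap\ker D_*.$$
The module $Z$ lies in even degrees and contains the tower of $Y$.

Let $-2V_s$ be the lowest Maslov degree of $\cT_s$. We have $V_s\ge0$,
since $v_s$ maps $\cT_s$ onto $H_*(B)$, and we have $V_g=0$. Since
$\rho$ maps $\cT_{s+1}$ onto $\cT_s$, we also have
$V_s\le V_{s+1}+1$. Thus $0\le V_s\le g-s$ for $|s|<g$. In the grading
of the cone, the lowest degree of $\cT_s$ therefore satisfies
$$-2g\le s(s+1)-2g\le s(s-1)-2V_s\le g(g-1).$$
In particular, the tower of $Y$ begins in degree at least $-2g$.

Let $e\ge g(g-1)$ be even. Then $\cT$ has dimension $2g-1$ in degree
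$e$, while the target of $D_*$ has dimension $2g-2$ in degree $e-1$.
So $Z$ has dimension one in degree $e$. The map $U$ from degree $e+2$
to degree $e$ is injective on $\cT$, and so it is bijective on $Z$.
Hence $Z$ coincides with the tower of $Y$ in degrees at least
$g(g-1)$. The result follows, since $-2g+2g^2\ge g(g-1)$.
\end{proof}

We now translate these facts into statements about $\tau$.

\begin{corollary}\label{obstruction}
Suppose $n\ge4$ and $\pm\Si$ is obtained by Dehn surgery on a knot of
genus $g$ in $S^3$. Let $k\ge\min\tau+g^2$.
\begin{enumerate}
\item[(i)] Any two points of $S_k$ lie in the same component of
$S_{k+g}$.
\item[(ii)] Suppose two points of $S_k$ lie in different components of
$S_{k+1}$. Then there is $c\in\{k,k+1\}$ such that either
$\dim\cH_c\ge3$, or $\cH_{c+s}$ and $\cH_{c-s}$ are both nonzero for
some $s$ with $1\le s\le g-2$.
\end{enumerate}
\end{corollary}

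\begin{proof}
The knot is nontrivial, and $\Si$ is Haken because $n\ge4$. Boyer and
Zhang proved that a surgery on a knot in $S^3$ which yields a Haken
Seifert fibered space is integral \cite[Corollary J]{BZ1}, \cite{BZ2}.
So the slope is $\pm1$. Passing to the mirror image if necessary, we
may assume that $+1$ surgery on the knot gives $Y=\pm\Si$.

Observe that $U^\ell\colon\cH_{k+\ell}\to\cH_k$ is nonzero exactly
when two points of $S_k$ lie in different components of $S_{k+\ell}$.

Assume first that $Y=-\Si$. By Theorem \ref{root} and Proposition
\ref{quotient}, the module $R$ is a quotient of $\bigoplus_j\cH_j$,
and the quotient map is injective on $\cH_j$ for $j\ge k$. Both claims
follow from Proposition \ref{companions}, with $c=k+1$.

Now assume that $Y=\Si$. The part of $\HFr(\Si)$ in degree $e$ is dual
to the part of $\HFr(-\Si)$ in degree $-e-1$, and $U$ acts by the
transpose \cite{OS2}. Thus $\HFr(Y)$ lies in odd degrees. As $d(Y)$ is
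even, the surjection of Proposition \ref{quotient} is an isomorphism.
So $R\cong\bigoplus_j\cH_j^*$, where $U$ maps $\cH_j^*$ to
$\cH_{j+1}^*$. Both claims again follow from Proposition
\ref{companions}, this time with $c=k$.
\end{proof}

\section{Genus bounds}

Combining the last two sections gives the following result, from which
both theorems of the introduction will be deduced.

\begin{theorem}\label{dichotomy}
Suppose $\pm\Si(a_1,\ldots,a_n)$ is obtained by Dehn surgery on a knot
of genus $g$ in $S^3$, where $n\ge14$ and $2g^2\le a$.
\begin{enumerate}
\item[(i)] For every integer $w$ with $1\le w<a$, we have
$n<4+\la w+2g/w$.
\item[(ii)] If $\la\ge8$, then there are positive integers $t$ and $u$
with
$$\nu(t)<2,\qquad t+u\ge\frac{2n}3,\qquad (t+u)(n-24)<8g.$$
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), take $x$ as in Proposition \ref{ascent} and set
$k=\tau(x)$. Then $k\ge\min\tau+a/2\ge\min\tau+g^2$, and both $x$ and
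$x+a$ lie in $S_k$. The point $x+w$ lies between them, so Corollary
\ref{obstruction}(i) gives $\tau(x+w)\le k+g$. Hence
$w(n-4-\la w)<2g$.

We turn to (ii). By Proposition \ref{step}, the points $a$ and $2a$
lie in $S_{k_0}$, and $k_0\ge\min\tau+g^2$. They lie in different
components of $S_{k_0+1}$, since $\tau(a+1)=k_0+2$. Thus Corollary
\ref{obstruction}(ii) applies. The last assertion of Proposition
\ref{step} rules out the alternative $\dim\cH_c\ge3$, and it also
rules out $s=1$. So there are $c\in\{k_0,k_0+1\}$ and $s$ with
$2\le s\le g-2$ such that $\cH_{c+s}$ and $\cH_{c-s}$ are nonzero. By
Lemma \ref{rises}, there are a rise $x_-$ through $c+s$ and a rise
$x_+$ through $c-s$.

We locate these rises with Proposition \ref{step}. Since
$\tau(x_-+1)>c+s\ge k_0+2$, we have $x_-<a$. Since
$\tau(x_+)\le c-s\le k_0-1$, we have $x_+>a$. Finally
$$\tau(x_++1)>c-s\ge k_0+2-g\ge k_0+2-\frac a2,$$
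so $x_++1<2a$.

Write $x_-=a-u$ and $x_+=a+t$. As $\Delta\ge1$ at any rise,
Proposition \ref{gap} applies to $t$ and $u$. It gives $t+u\ge2n/3$
and
\begin{align*}
\frac{(t+u)(n-24)}4-3&<\tau(x_-)-\tau(x_++1)\\
&\le(c+s)-(c-s+1)\le2g-5.
\end{align*}
Hence $(t+u)(n-24)<8g$. The inequality $\Delta(a+t)\ge1$ says that
$\nu(t)\le1+t/a$, so $\nu(t)<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $g\ge1$. Suppose that $n\ge8\sqrt g+20$. Then $n\ge28$ and
$2g^2\le n^4/2048\le2^n\le a$, so Theorem \ref{dichotomy} applies. We
consider two cases.

\smallskip
\noindent{\bf Case 1:} $\la<8$.

\noindent Take $w=\lceil\sqrt g/2\rceil$ in Theorem
\ref{dichotomy}(i). Then $\la w<4\sqrt g+8$ and $2g/w\le4\sqrt g$, so
$n<8\sqrt g+12$. This is a contradiction.

\smallskip
\noindent{\bf Case 2:} $\la\ge8$.

\noindent Theorem \ref{dichotomy}(ii) gives $n(n-24)<12g$. On the
other hand, $n\ge8\sqrt g$ and $n-24\ge8\sqrt g-4\ge4\sqrt g$, so
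$n(n-24)\ge32g$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $n\ge32$, and suppose a knot of genus $g<2^{n/3}$ has the stated
surgery. Then $2g^2\le2^n\le a$. By Theorem \ref{dichotomy}(ii),
either $\la<8$, or $\nu(t)<2$ for some positive integer
$t<g<2^{n/3}$. We bound the probabilities of these two events.

The class of $q$ is uniformly distributed among the units modulo $P$,
and $b_i$ is the inverse of $qP/p_i$ modulo $p_i$ for $i<n$. So
$\om_1,\ldots,\om_{n-1}$ are independent, and $\om_i$ is uniformly
distributed on $\{1/p_i,\ldots,(p_i-1)/p_i\}$.

Each of the events $\|\om_i\|\ge1/4$, for $i<n$, has probability at
least $1/2$. If $\la<8$, then at most $31$ of them occur. The
probability of this is at most $n^{31}2^{32-n}$.

Now fix a positive integer $t<2^{n/3}$. It has fewer than $n/3$ prime
factors, so at least $2n/3-1$ of the $p_i$ do not divide it. For each
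of these, the event $\{t\om_i\}\ge1/2$ has probability at least $1/2$.
If $\nu(t)<2$, then at most three of these events occur, and the
probability of this is at most $n^32^{4-2n/3}$. Summing over $t$, we
see that the total probability is at most
$$n^{31}2^{32-n}+16n^32^{-n/3},$$
which tends to $0$.
\end{proof}

Our argument uses only the facts that the two companions in
Proposition \ref{companions} lie on opposite sides of the original
class and are close to it. It does not use their exact symmetry, and
it uses only one of the many classes of $\HFr(-\Si)$ on which $U$ is
nonzero. It would be interesting to know whether this further
information forces the genus to be exponential in $n$ for all
multiplicities.

\section{Proof of Proposition \ref{gap}}

We begin with an estimate for a single rotation of the circle.

\begin{lemma}\label{rotation}
Let $\om\in\RR\setminus\ZZ$, let $t$ and $u$ be positive integers, and
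set $\ep=\{t\om\}$ and $\ep'=\{-u\om\}$. Then
$$\sum_{y=-u}^{t}\{y\om\}\ge(t+u)\left(\frac14-\ep-\ep'\right).$$
\end{lemma}

\begin{proof}
We may assume that $\ep+\ep'<1/4$.

\smallskip
\noindent{\bf Claim.} Either $\{\om\}=\ep/t$, or
$\sum_{y=1}^t\{y\om\}\ge t(1/4-\ep)$.

\smallskip
\noindent Write $t\om=p+\ep$ with $p\in\ZZ$. If $t$ divides $p$, then
$\{\om\}=\ep/t$. Otherwise $p/t$ has denominator $r\ge2$ in lowest
terms. As $y$ runs from $1$ to $t$, the number $\{yp/t\}$ takes each
value $j/r$ with $0\le j<r$ exactly $t/r$ times. We have
$y\om=yp/t+y\ep/t$ with $0\le y\ep/t\le\ep$. So if $\{yp/t\}=j/r$ and
$j/r+\ep<1$, then $\{y\om\}\ge j/r$. The remaining values of $j$
satisfy $1\le r-j\le r\ep$, so there are at most $r\ep$ of them.
Therefore
$$\sum_{y=1}^t\{y\om\}\ge\frac tr\left(\frac{r-1}2-r\ep\right)
\ge t\left(\frac14-\ep\right),$$
and the claim is proved.

\smallskip
Apply the claim to $(\om,t)$ and to $(-\om,u)$. If the second
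alternative holds both times, the lemma follows by addition. The first
alternative cannot hold both times, because
$\{\om\}+\{-\om\}=1>\ep/t+\ep'/u$. By symmetry, we may therefore
assume that $\{\om\}=\ep/t$ and that the second alternative holds for
$(-\om,u)$. Then $\ep>0$, and $u\ep/t+\ep'$ is a positive integer.
Hence $t\le u\ep+t\ep'$, and
$$\sum_{y=-u}^t\{y\om\}\ge u\left(\frac14-\ep'\right)
=\frac{t+u}4-\frac t4-u\ep'
\ge(t+u)\left(\frac14-\ep-\ep'\right).$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Since $\nu$ has period $a$, the hypotheses say that
\begin{equation}\label{small}
\nu(t)\le1+\frac ta
\quad\text{and}\quad
\nu(-u)\le1-\frac ua.
\end{equation}
The function $\nu$ is subadditive, so
$$\nu(tu)+\nu(-tu)\le u\,\nu(t)+t\,\nu(-u)\le t+u.$$
Now $\{tu\om_i\}+\{-tu\om_i\}$ equals $0$ if $a_i$ divides $tu$ and
equals $1$ otherwise. Thus at least $n-(t+u)$ of the $a_i$ divide
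$tu$. They are pairwise relatively prime, so $tu$ has at least
$n-(t+u)$ distinct prime factors. A positive integer with $j$ distinct
prime factors is at least $2^j\ge2j$. Applying this to $t$ and to $u$
gives $n-(t+u)\le(t+u)/2$, which is the first assertion.

For the second, note that $\nu(t)+\nu(-u)<3$ by (\ref{small}), since
$t<a$. Applying Lemma \ref{rotation} to each $\om_i$ and summing, we
obtain
$$\sum_{y=-u}^t\nu(y)\ge(t+u)\left(\frac n4-3\right).$$
For $y\le t$ we have $\Delta(a+y)=2+y/a-\nu(y)<3-\nu(y)$. Therefore
\begin{align*}
\tau(a-u)-\tau(a+t+1)&=-\sum_{y=-u}^t\Delta(a+y)\\
&>(t+u)\left(\frac n4-3\right)-3(t+u+1)\\
&=\frac{(t+u)(n-24)}4-3,
\end{align*}
as claimed.
\end{proof}

\end{document}
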